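\documentclass[reqno,a4paper]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage{hyperref}
\renewcommand{\paragraph}{\subsubsection*}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\Res}{Res}
\newcommand{\TOWER}{\mbox{\sf TOWER}}
\newcommand{\EXPTIME}{\mbox{\sf EXPTIME}}
\newcommand{\PSPACE}{\mbox{\sf PSPACE}}

\begin{document}

\title{A Tower Lower Bound for the Constant Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Constant Problem} asks whether an expression built from integers by the field operations, the exponential function and the principal logarithm has value zero. It is decidable if Schanuel's conjecture holds. We show unconditionally that it is hard for {\TOWER}: any algorithm for it needs, on infinitely many inputs, a running time that is a tower of twos of height linear in the input length. The hard instances are algebraic numbers, and the only branch choice in them that depends on the input is a single square root. Their absolute value is either $0$ or $2$, so the bound also applies to rough numerical evaluation. For expressions built from the field operations and powers with rational-valued exponents we prove a matching upper bound, so that zero testing for this class is {\TOWER}-complete. The proof stores a computation in one coefficient of a product of two powers of binomials, read modulo~$2$.
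\end{abstract}

\maketitle

\section{Introduction}

Deciding whether a constant is zero is a basic task of symbolic computation. Procedures for integration, for limits and for linear algebra all call such a test before they divide. How hard the test is depends on the operations from which the constant may be built.

The classical choice of operations is addition, subtraction, multiplication, division, $\exp$ and $\log$. The resulting numbers are known as exp-log constants or closed-form numbers~\cite{chow}, and testing them for zero is known as the \emph{Constant Problem}. Richardson showed that similar questions are undecidable for expressions containing a real variable~\cite{richardson68}. For constants he gave a procedure that terminates provided that Schanuel's conjecture holds~\cite{richardson97}. Unconditional decidability remains open.

This paper concerns the cost of the problem. The expressions can denote enormous numbers, but that alone does not make zero testing hard. Integers built from addition, subtraction and the operation $x\cdot 2^y$ can be as large as a tower of twos, and yet they can be compared in polynomial time~\cite{muw}. One may therefore ask whether the Constant Problem admits an algorithm of reasonable complexity, perhaps under a strong conjecture in transcendental number theory.

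We show that it does not. No algorithm for the Constant Problem runs in elementary time, that is, in time bounded by a fixed number of exponentials. The lower bound already holds for deciding equations of the shape
\[
\sqrt{\omega^2}=-\omega ,
\]
where $\omega$ is a root of unity given by a short expression and the square root is the principal one. Such instances belong to a decidable fragment of the problem, which we call \emph{Power Identity Testing} (PowIT). We show that PowIT is {\TOWER}-complete, and that the number of exponentials needed to solve it grows linearly with the nesting depth of powers.

The proof uses a polynomial whose integer coefficients we never determine, but whose reduction modulo $2$ we understand completely. One coefficient of the reduction records whether a Turing machine accepts its input. Evaluating the polynomial at a power of two turns this coefficient into a binary digit, and the square root turns the digit into a sign.

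\paragraph{\bf Related Work}
Our ingredients come from work on Hilbert's tenth problem and on unit-cost arithmetic. Robinson~\cite{robinson} read binomial coefficients from the digits of $(B+1)^n$. Jones and Matijasevi\v{c}~\cite{jm} encoded computations by bitwise comparisons between long integers, and expressed these comparisons through the parity of binomial coefficients. Allender et al.~\cite{allender} showed that computing one bit of an integer given by an arithmetic circuit is $\#\mathsf{P}$-hard, also by storing the answer in a coefficient of a polynomial.

The closest earlier results concern arithmetic with rounding. Unit-cost machines with multiplication and integer division decide all of {\PSPACE} in polynomial time~\cite{bms}. Mazzanti~\cite{mazzanti} and Marchenkov~\cite{marchenkov} showed that every Kalm\'ar elementary function is a composition of a few arithmetic operations, among them exponentiation and division with remainder. The principal logarithm can express rounding, since $\Log \exp(2\pi i(\frac12-x))=2\pi i(\frac12-x+\lfloor x\rfloor)$ for real $x$. These results thus offer a short route to a non-elementary lower bound, although we have not found this consequence recorded. That route repeatedly feeds rounded values into further powers and roundings. Our construction is direct, and it needs only one branch choice, made at the very end.

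\paragraph{\bf Witness conjectures.}
Work on the cost of zero testing has largely asked how small a nonzero constant can be. Van der Hoeven~\cite{vdh} refuted the linear and polynomial forms of the \emph{witness conjecture}, which bound the number of digits that must be computed when $\exp$ is applied only to arguments of absolute value at most~$1$. Such examples limit the numerical method, but say nothing about other algorithms. Our bound applies to all algorithms. It relies on unrestricted arguments, and does not involve small nonzero answers.

\section{Background and Overview}
\label{sec:overview}

We first fix the syntax and the complexity classes, and then state the results and outline the reduction.

\subsection{Constant expressions}

Let $\Log$ be the principal logarithm, whose imaginary part lies in $(-\pi,\pi]$. An \emph{exp-log expression} is a finite tree whose leaves are integers written in binary and whose inner vertices are labelled by $+,-,\times,/,\exp$ or $\Log$. Its \emph{size} is its length as a string. It is \emph{well defined} if its evaluation involves neither division by zero nor $\Log 0$. The \emph{Constant Problem} asks whether a given well-defined expression has value zero. Nothing is required of an algorithm on other inputs.

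\paragraph{The PowIT problem.}
A \emph{power expression} is built from binary integers by $+,-,\times,/$ and the principal power
\[
x^y:=\exp(y\Log x)\qquad (x\neq0).
\]
It can thus be rewritten as an exp-log expression of linear size. Its \emph{depth} is the largest number of power operations on a path from the root to a leaf. We call it \emph{algebraic} if it is well defined and every exponent in it evaluates to a rational number. All its subexpressions then have algebraic values. The problem PowIT asks whether a given power expression is algebraic and has value zero.

An \emph{integer expression} is a well-defined power expression in which all subexpressions have integer values and all bases are positive. In particular, all its divisions are exact.

\subsection{Complexity classes}

Put $\exp_0(n)=n$, $\exp_{k+1}(n)=2^{\exp_k(n)}$ and $\tow(n)=\exp_n(1)$. The class $k$-{\EXPTIME} consists of the problems decidable in time $\exp_k(n^{O(1)})$. A function is \emph{elementary} if it is computable in time $\exp_k(n)$ for some fixed $k$. The class {\TOWER} consists of the problems decidable in time $\tow(p(n))$ for an elementary function $p$. Hardness for {\TOWER} is taken with respect to elementary many-one reductions~\cite{schmitz}.

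\subsection{Main results}

\begin{theorem}\label{th:lower}
The Constant Problem is {\TOWER}-hard. There is an $\varepsilon>0$ such that every algorithm for it takes more than $\tow(\lfloor\varepsilon N\rfloor)$ steps on some input of size at most $N$, for infinitely many $N$. Both statements hold for algebraic power expressions of the form
\begin{equation}\label{eq:form}
\Gamma=\bigl((-1)^{2E}\bigr)^{1/2}+(-1)^{E},
\qquad
E=\frac{(2^{v}+1)^{M}\,(2^{vP}+1)^{X-1}}{2^{vC}},
\end{equation}
where $v,M,P,X,C$ are integer expressions, under the promise that $|\Gamma|\in\{0,2\}$.
\end{theorem}

\begin{theorem}\label{th:complete}
PowIT is {\TOWER}-complete, and is decidable in time $\tow(O(N))$ on inputs of size $N$. Its restriction to depth $d\geq1$ is in $O(d)$-{\EXPTIME}. For every $k\geq1$, its restriction to depth $k+4$ is hard for $k$-{\EXPTIME} under polynomial-time reductions.
\end{theorem}

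\subsection{Outline of the reduction}

For $a,b\in\NN$, write $a\preceq b$ if every binary digit of $a$ is at most the corresponding digit of $b$. Write $a\perp b$ if there is no position at which both have the digit $1$. The reduction is summarised in Figure~\ref{fig:reduction}.

\begin{figure}[t]
\centering
\begin{tabularx}{0.92\textwidth}{lX}
\hline
\textbf{Input:} & A word $w$, and an integer expression $W$ that exceeds the running time of a fixed machine $\MM$ on $w$ by at least $|w|+3$.\\
\textbf{Output:} & An expression $\Gamma$ that vanishes if and only if $\MM$ accepts $w$.\\
\hline
\textbf{Step 1:} & Describe the run of $\MM$ by a fixed number of bitwise constraints on affine forms in a fixed number of integer unknowns.\\
\textbf{Step 2:} & Pack these into one constraint $Px+c\preceq M$ in one unknown $0\leq x<X$.\\
\textbf{Step 3:} & Put $C=c+P(X-1)$ and $v=M+X+1$, and output~\eqref{eq:form}.\\
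\hline
\end{tabularx}
\caption{The reduction from acceptance to zero testing.}
\label{fig:reduction}
\end{figure}

Two features make it work. First, the machine is deterministic, so the constraint of Step~2 has at most one solution. It is therefore enough to know the number of solutions modulo~$2$. Second, over $\FF_2$ the polynomial $(1+z)^M$ is the generating function of the set $\{y: y\preceq M\}$. The parity that we need is then the parity of a coefficient of $(1+z)^M(1+z^P)^{X-1}$. The reduction only writes down expressions for these objects, and never evaluates them.

\section{The Lower Bound}
\label{sec:lower}

Fix a deterministic one-tape Turing machine $\MM$ that halts on all inputs. Its tape cells are indexed by $\ZZ$. The input $w$, of length $n$, occupies cells $1,\ldots,n$. The head starts on cell $1$ and never moves to its left. Once $\MM$ reaches its accepting or rejecting state, its configuration stays unchanged.

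Suppose that $\MM$ halts on $w$ within $t$ steps, and let $W\geq n+t+3$ be an integer. Throughout the run, all cells outside $\{1,\ldots,W-2\}$ are blank and are not scanned. Put
\[
T=W^2,\qquad R=\frac{8^T-1}{7},\qquad H=8^{2T}.
\]
The integers $x\preceq R$ are exactly the sums $\sum_{m<T}\xi(m)8^m$ with all $\xi(m)\in\{0,1\}$.

\subsection{Computations as bitwise constraints}

The content of a cell is a tape symbol, together with a state if the cell is scanned. Encode contents by distinct vectors in $\{0,1\}^q$, where $q$ depends only on $\MM$. We choose the encoding so that an unscanned blank is the zero vector, and so that the last coordinate is $1$ exactly when the cell carries the rejecting state. There is a function $\delta\colon(\{0,1\}^q)^3\to\{0,1\}^q$, with $\delta(0,0,0)=0$, that gives the next content of a cell from the present contents of the cell and its two neighbours.

For $0\leq i,j<W$, let $s(jW+i)$ be the content of cell $i$ at time $j$, and let $s(m)=0$ for $m<0$. Let $\iota(m)=s(m)$ for $0\leq m<W$, and $\iota(m)=0$ otherwise. Then
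\begin{equation}\label{eq:rec}
s(m)=\delta\bigl(s(m-W-1),\,s(m-W),\,s(m-W+1)\bigr)\vee\iota(m)
\end{equation}
for $0\leq m<T$, where $\vee$ is taken coordinatewise. Indeed, for $m<W$ all three arguments of $\delta$ are zero. For $m\geq W$ this is the local rule of the machine. At the ends of a row one argument is taken from another row, but that argument is zero, and so is the content of the true neighbour.

Fix a circuit of binary NOR gates, numbered $0,\ldots,r-1$ in topological order, that computes the right-hand side of~\eqref{eq:rec} from its $4q$ input bits. Let $o_1,\ldots,o_q$ be its output gates. The circuit depends only on $\MM$. The word $w$ enters through the integers
\[
I_a=\sum_{m\geq 0}\iota_a(m)\,8^m\qquad(1\leq a\leq q),
\]
which satisfy $I_a\preceq R$ and have $O(n+1)$ bits.

We introduce an unknown $x_g$ for each gate $g$. Its $m$-th octal digit is meant to be the value of $g$ when~\eqref{eq:rec} is evaluated at $m$. To each wire we attach an affine form:
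\begin{itemize}
\item $x_h$, if the wire leaves gate $h$;
\item $8^{D}x_{o_a}$, if it carries $s_a(m-D)$, where $D\in\{W-1,W,W+1\}$;
\item $I_a$, if it carries $\iota_a(m)$.
\end{itemize}
Let $U_g$ and $U_g'$ be the forms on the two wires that enter gate $g$. Define
\begin{equation}\label{eq:y}
y_g=2x_g+U_g+U'_g+3R\quad(0\leq g<r),\qquad y_r=2x_{o_q}.
\end{equation}

\begin{lemma}\label{lem:system}
The system
\begin{equation}\label{eq:system}
x_h\preceq R\quad(0\leq h<r),\qquad y_l\perp 2R\quad(0\leq l\leq r)
\end{equation}
has exactly one solution in $\NN^r$ if $\MM$ accepts $w$, and no solution otherwise.
\end{lemma}

\begin{proof}
Assume that $x_h\preceq R$ for all $h$. Then the form on each wire has all its octal digits in $\{0,1\}$. Fix a gate $g$, and let $\xi,u,u'$ be the $m$-th octal digits of $x_g,U_g,U_g'$. The digit sums in~\eqref{eq:y} are at most $7$, so there are no carries. For $m<T$, the $m$-th octal digit of $y_g$ is thus
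\[
2\xi+u+u'+3\in\{3,4,5,6,7\}.
\]
The condition $y_g\perp2R$ says that the middle bit of this digit is zero for each $m<T$. This happens exactly when the digit is $4$ or $5$, that is, when $2\xi+u+u'\in\{1,2\}$. The latter is equivalent to $\xi=\mathrm{NOR}(u,u')$.

Each of $u$ and $u'$ is a given constant, or digit $m$ of an earlier gate, or digit $m-D$ of an output gate, where $D\geq1$. By induction on $m$, and for fixed $m$ on $g$, the constraints other than $y_r\perp 2R$ therefore have exactly one solution. By~\eqref{eq:rec}, the $m$-th octal digit of $x_{o_a}$ in this solution is $s_a(m)$.

The last constraint now says that $s_q(m)=0$ for all $m<T$, that is, that the rejecting state does not occur before time $W$. Since $\MM$ halts within $t<W$ steps, this holds if and only if $\MM$ accepts.
\end{proof}

\subsection{Packing into a single constraint}

Write the forms~\eqref{eq:y} as
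\[
y_l=\sum_{h<r}P_{lh}\,x_h+c_l\qquad(0\leq l\leq r).
\]
The coefficients are nonnegative integers with $\sum_hP_{lh}\leq2+2\cdot8^{W+1}$ and $c_l\leq5R$. Since $W\geq3$ we have $W+2\leq T$, and so
\begin{equation}\label{eq:nocarry}
R\sum_{h<r}P_{lh}+c_l\;\leq\;(7+2\cdot8^{W+1})R\;<\;8^{W+2}\,8^{T}\;\leq\; H .
\end{equation}
We store the unknowns as the base-$H$ digits of one integer, and compute all the $y_l$ by one multiplication. Put $e_l=(2l+2)r$ and $L=(2r+3)r$, and define
\begin{align*}
X&=H^r,\qquad
P=1+\sum_{l=0}^{r}\sum_{h<r}P_{lh}H^{e_l-h},\qquad
c=\sum_{l=0}^{r}c_lH^{e_l},\\
M&=H^{L}-1-(H-1-R)\sum_{h<r}H^h-2R\sum_{l=0}^{r}H^{e_l}.
\end{align*}
In base $H$, the integer $M$ has the digit $R$ at positions $0,\ldots,r-1$, the digit $H-1-2R$ at positions $e_0,\ldots,e_r$, and the digit $H-1$ at all other positions below $L$.

\begin{lemma}\label{lem:pack}
The number of integers $x$ with $0\leq x<X$ and $Px+c\preceq M$ is $1$ if $\MM$ accepts $w$, and $0$ otherwise.
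\end{lemma}

\begin{proof}
Write $x=\sum_{h<r}x_hH^h$ with $0\leq x_h<H$. Since $R<H$, every solution of~\eqref{eq:system} arises from exactly one such $x$. By Lemma~\ref{lem:system}, it suffices to show that $Px+c\preceq M$ is equivalent to~\eqref{eq:system}. As $H$ is a power of two, the relation $\preceq$ can be checked on each base-$H$ digit separately. We have
\begin{equation}\label{eq:expand}
Px+c=x+\sum_{l=0}^{r}\Bigl(c_lH^{e_l}+\sum_{h,h'<r}P_{lh}\,x_{h'}H^{e_l+h'-h}\Bigr).
\end{equation}
The exponents in the $l$-th bracket lie in $[e_l-r+1,\,e_l+r-1]$. These intervals are pairwise disjoint and are contained in $[r+1,L-1]$. In particular, the lowest $r$ digits of $Px+c$ are $x_0,\ldots,x_{r-1}$. Each of the two conditions therefore implies that $x_h\preceq R$ for all $h$, and we may assume this.

Then $x_h\leq R$. A fixed power of $H$ in the $l$-th bracket receives at most one term for each $h$, so its total coefficient is less than $H$ by~\eqref{eq:nocarry}. Hence there are no carries in~\eqref{eq:expand}, we have $Px+c<H^L$, and the digit at position $e_l$ is $y_l$. The positions at which $M$ has the digit $H-1$ impose no condition. Position $e_l$ imposes $y_l\preceq H-1-2R$, which is equivalent to $y_l\perp2R$.
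\end{proof}

\subsection{Reduction modulo two}

The next lemma holds for arbitrary parameters.

\begin{lemma}\label{lem:digit}
Let $M,c\in\NN$ and $P\geq1$ be integers, and let $X$ be a power of two. Let $\nu$ be the number of integers $x$ with $0\leq x<X$ and $Px+c\preceq M$. Put $C=c+P(X-1)$ and $v=M+X+1$, and define $E$ by~\eqref{eq:form}. Then
\[
\lfloor E\rfloor\equiv\nu\pmod 2
\qquad\text{and}\qquad
E-\lfloor E\rfloor\leq\tfrac14 .
\]
\end{lemma}

\begin{proof}
Consider the polynomial
\[
F(z)=(1+z)^M(1+z^P)^{X-1}=\sum_j f_jz^j\in\NN[z].
\]
In $\FF_2[z]$ we have $(1+z)^{2^i}=1+z^{2^i}$. Multiplying these identities over the binary digits of an integer $A$ gives Lucas's congruence
\[
(1+z)^A\equiv\sum_{y\preceq A}z^y\pmod 2 .
\]
Since $X$ is a power of two, $x'\preceq X-1$ holds exactly when $0\leq x'<X$. So $f_C$ is congruent modulo $2$ to the number of pairs $(x',y)$ with $0\leq x'<X$, $y\preceq M$ and $y+Px'=C$. Substituting $x=X-1-x'$ turns the last equation into $y=Px+c$. Hence $f_C\equiv\nu\pmod2$.

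Put $B=2^v$. Then
\[
E=\frac{F(B)}{B^C}=\sum_{j>C}f_jB^{j-C}\;+\;f_C\;+\;\sum_{j<C}f_jB^{j-C}.
\]
The first sum is an even integer. The last sum is nonnegative and at most $F(1)/B=2^{M+X-1}/2^{M+X+1}=\frac14$.
\end{proof}

\begin{example}
Take $M=5$, $P=2$, $c=1$ and $X=2$. The values of $Px+c$ are $1$ and $3$, and only the first is $\preceq5$, so $\nu=1$. Here $C=3$ and $v=8$. The coefficient of $z^3$ in $(1+z)^5(1+z^2)$ is $15$. Accordingly, the number $E=257^5\cdot65537/2^{24}$ has odd integer part.
\end{example}

It remains to express the parity of $\lfloor E\rfloor$ as an identity.

\begin{lemma}\label{lem:root}
Let $E$ be real, with $\theta:=E-\lfloor E\rfloor\leq\frac14$, and define $\Gamma$ by~\eqref{eq:form}. If $\lfloor E\rfloor$ is odd, then $\Gamma=0$ and $\cos(\pi E)<-\frac12$. If $\lfloor E\rfloor$ is even, then $|\Gamma|=2$ and $\cos(\pi E)>\frac12$.
\end{lemma}

\begin{proof}
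Since $\Log(-1)=\pi i$, we have $(-1)^E=(-1)^{\lfloor E\rfloor}e^{\pi i\theta}$ and $(-1)^{2E}=e^{2\pi i\theta}$. As $0\leq2\pi\theta\leq\pi/2$, the principal square root of the latter number is $e^{\pi i\theta}$. Hence
\[
\Gamma=e^{\pi i\theta}\bigl(1+(-1)^{\lfloor E\rfloor}\bigr).
\]
Moreover $\cos(\pi E)=(-1)^{\lfloor E\rfloor}\cos(\pi\theta)$, and $\cos(\pi\theta)\geq1/\sqrt2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

We collect the construction in one statement.

\begin{proposition}\label{prop:main}
Fix $\MM$ as above. Suppose that we are given a word $w$ of length $n$, on which $\MM$ halts within $t$ steps, and an integer expression of size $\ell$ and depth $d$ with value $W\geq n+t+3$. In time polynomial in $n+\ell$ we can write down an algebraic power expression $\Gamma$ of the form~\eqref{eq:form}, of size $O(n+\ell)$ and depth at most $d+5$, such that $\Gamma=0$ if $\MM$ accepts $w$, and $|\Gamma|=2$ otherwise.
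\end{proposition}

\begin{proof}
The statement about the value of $\Gamma$ follows from Lemmas~\ref{lem:pack}, \ref{lem:digit} and~\ref{lem:root}.

The numbers $q$, $r$, $e_l$ and $L$ depend only on $\MM$. We write the powers of $H$ with these constant exponents as products. Then each of $X,P,c,M,C,v$ is a fixed polynomial with integer coefficients in
\[
I_1,\ldots,I_q,\qquad 8^{W-1},\qquad 8^{W\cdot W},\qquad (8^{W\cdot W}-1)/7 .
\]
So each is an integer expression of depth at most $d+1$. It contains a bounded number of copies of the expression for $W$ and of the binary numerals $I_a$, and a bounded number of other symbols. The same bound on copies holds for $\Gamma$, which gives the claims about size and time. The powers of two in~\eqref{eq:form} have depth at most $d+2$, so $E$ has depth at most $d+3$ and $\Gamma$ has depth at most $d+5$. Finally, all bases and divisors in $\Gamma$ are nonzero, and all exponents are rational.
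\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $S$ be a language decidable in time $\tow(p(n))$, where $p$ is elementary. Passing to a one-tape machine of our form at most squares the running time, up to a constant factor. So for a suitable constant $b$ we may take $W=\tow(p(n)+n+b)$. This number has an integer expression of size $O(p(n)+n+1)$. Proposition~\ref{prop:main} then gives an elementary reduction from $S$ to zero testing for the expressions~\eqref{eq:form}. These are well-defined exp-log expressions after a linear-size rewriting, which proves {\TOWER}-hardness.

By the time hierarchy theorem~\cite{hs}, there is a language $S$ that is decidable in time $O(\tow(2n))$ but not in time $O(\tow(n))$. For this language the reduction runs in polynomial time, and maps words of length $n\geq1$ to exp-log expressions of size at most $an$, for an integer constant $a$. Put $\varepsilon=1/(2a)$. Suppose that some algorithm solved all instances~\eqref{eq:form} of size at most $N$ within $\tow(\lfloor\varepsilon N\rfloor)$ steps, for all large $N$. Then $S$ would be decidable in time polynomial in $n+\tow(\lfloor n/2\rfloor)$, and hence in time $O(\tow(n))$. This is a contradiction.
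\end{proof}

The same instances give lower bounds over the real numbers.

\begin{corollary}\label{cor:real}
Consider well-defined real expressions built from integers and $\pi$ by the field operations, $\exp$, the real logarithm and $\cos$. Zero testing for such expressions is {\TOWER}-hard. So is the problem of distinguishing $\cos(\pi E)<-\frac12$ from $\cos(\pi E)>\frac12$, where $E$ is a rational-valued expression of this kind that does not involve $\cos$ or $\pi$.
\end{corollary}

\begin{proof}
All bases in the expression $E$ of~\eqref{eq:form} are positive, so $E$ can be written with the real exponential and logarithm. The second claim now follows from Lemma~\ref{lem:root}. For the first, put $\gamma=\cos(\pi E)\neq0$. The expression $\exp(\frac12\log(\gamma\cdot\gamma))+\gamma$ vanishes exactly when $\gamma<0$.
\end{proof}

The construction is also uniform in the input. This yields a closed form, free of rounding operations, for every set that is decidable in elementary time.

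\begin{corollary}\label{cor:normal}
For every set $S\subseteq\NN$ that is decidable in elementary time, there is a power expression $E(n)$ in one variable such that, for all $n\in\NN$, all bases in $E(n)$ are positive integers, all exponents are nonnegative integers, and
\[
n\in S\iff\cos(\pi E(n))<0 .
\]
\end{corollary}

\begin{proof}
Let $\MM$ decide in elementary time, on the unary input $1^{n+1}$, whether $n\in S$. We may take $W=\exp_k(n+3)$ for a suitable constant $k$. Let $\alpha\in\{0,1\}^q$ encode the symbol $1$ scanned in the initial state, and let $\beta$ encode an unscanned $1$. Then
\[
I_a=8\alpha_a+\beta_a\,\frac{8^{n+2}-64}{7}.
\]
Substitute these terms into the expression $E$ from the proof of Proposition~\ref{prop:main}, and apply Lemmas~\ref{lem:pack}, \ref{lem:digit} and~\ref{lem:root}.
\end{proof}

\section{The Complexity of PowIT}
\label{sec:upper}

For algebraic power expressions, plain bottom-up evaluation matches the lower bound, up to a constant factor in the height of the tower.

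We represent an algebraic number by its minimal polynomial over $\ZZ$, with all coefficients listed, together with a rational rectangle that isolates it from the other roots. We use the following standard facts~\cite{lll,lovasz}. Integer polynomials can be factored, and their complex roots isolated and approximated, in polynomial time. The field operations on algebraic numbers, equality tests, and comparisons of real or imaginary parts also take polynomial time.

\begin{lemma}\label{lem:power}
Given a nonzero algebraic number $\alpha$ and a rational number $a/b$ with $b\geq1$, of total size $\sigma$, the principal power $\alpha^{a/b}$ can be computed in time $2^{\sigma^{O(1)}}$.
\end{lemma}

\begin{proof}
Let $f$ be the minimal polynomial of $\alpha$, and put $\beta=\exp((\Log\alpha)/b)$, so that $\alpha^{a/b}=\beta^a$.

First note that if $\gamma$ has minimal polynomial $g$ and $m\geq1$, then $\gamma^m$ is a root of $\Res_y(g(y),x-y^m)$. We can compute and factor this resultant, and identify the root $\gamma^m$ numerically, in time polynomial in $m$ and the size of $\gamma$.

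Now factor $f(x^b)$, isolate its roots, and keep the roots $\gamma$ with $\gamma^b=\alpha$. These $b$ numbers have the same modulus, and $\beta$ is the one with argument in $(-\pi/b,\pi/b]$. It is therefore the one with the largest real part, where a tie is resolved in favour of positive imaginary part. Finally compute $\beta^{|a|}$, and invert it if $a<0$. The total time is polynomial in $\sigma$, $|a|$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complete}]
Given a power expression of size $N$ and depth $d$, evaluate it from the leaves upwards. Reject on meeting a zero divisor, a zero base, or an exponent whose minimal polynomial has degree greater than one. Otherwise accept if and only if the value at the root is zero.

To bound the time, group the vertices by the depth of their subexpressions. Suppose that all values of depth less than $j$ have size at most $\sigma\geq N$. By Lemma~\ref{lem:power}, the powers of depth $j$ are computed in time $2^{\sigma^{O(1)}}$. The other vertices of depth $j$ account for at most $N$ field operations, each of which raises the size to at most a constant power. Each group thus costs a bounded number of exponentials. The total time is at most $\exp_{O(d+1)}(N)$. Since $d\leq N$, this is also at most $\tow(O(N))$. Together with Theorem~\ref{th:lower}, this shows that PowIT is {\TOWER}-complete.

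Finally, let $S$ be in $k$-{\EXPTIME}, where $k\geq1$. For a suitable polynomial $p$ we may take $W=\exp_k(p(n))$. Write $2^{p(n)}$ in binary, and apply the operation $x\mapsto2^x$ to it $k-1$ times. This is an integer expression for $W$ of polynomial size and of depth $k-1$. Proposition~\ref{prop:main} gives a polynomial-time reduction from $S$ to instances of depth at most $k+4$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

We have shown that the Constant Problem has no elementary algorithm, whatever the status of Schanuel's conjecture, and that its fragment PowIT is {\TOWER}-complete. We have not proved any upper bound for the full problem, and its unconditional decidability remains open.

\paragraph{\bf Restricted syntax.}
The reduction applies $\exp$ to very large real numbers, in order to build $E$, and to very large imaginary numbers, in order to read one of its digits. It therefore says nothing about real exp-log expressions without trigonometric functions. Nor does it apply to the setting of the witness conjectures~\cite{vdh}, where all arguments of $\exp$ are bounded. The same goes for representations in which the input must include a numerical approximation to every subexpression.

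\paragraph{\bf Removing the square root.}
Without the last branch choice, the natural remaining test is whether $(-1)^{2E}=1$, that is, whether a rational power expression $E$ is an integer. Our proof bounds the fractional part of $E$, but does not make it vanish. We do not know whether this integrality test is also non-elementary.

\end{document}
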